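# A short proof of Swenson's theorem on cuts and pretrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swenson proved that a family of closed separators of a connected space, satisfying two non-crossing conditions, extends canonically to a complete median pretree of closed sets. We give a short, self-contained proof. Its main step is a Helly property: any family of pairwise intersecting intervals has a common element. Completeness and the existence of medians are both special cases.

## 1. Introduction

### Definitions

Two points of a space lie in the same *quasicomponent* if every clopen set containing one contains the other. Quasicomponents are closed.

A subset $C$ of a space $Z$ *separates $x$ from $y$* if $x$ and $y$ lie in different quasicomponents of $Z\setminus C$. It *separates $A$ from $B$* if it separates some point of $A$ from some point of $B$. It *separates $A$* if it separates two points of $A$. Two sets *meet* if they intersect, and otherwise they *miss* each other.

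A *pretree* is a set $\mathcal P$ with a subset $[A,B]\subseteq\mathcal P$, called an *interval*, for each $A,B\in\mathcal P$, such that:

- **(P1)** $[A,A]=\{A\}$;
- **(P2)** $A\in[A,B]=[B,A]$;
- **(P3)** if $A\in[B,C]$ and $B\in[A,C]$, then $A=B$;
- **(P4)** $[A,B]\subseteq[A,D]\cup[D,B]$.

Written in terms of $(A,B)=[A,B]\setminus\{A,B\}$, these are the four axioms used in [Sw].

A subset $L\subseteq \mathcal P$ is *convex* if $[X,Y]\subseteq L$ for all $X,Y\in L$. It is *linear* if it has a linear order with
$$L\cap[X,Y]=\{C\in L: X\le C\le Y\}\qquad\text{for all } X\le Y \text{ in } L.$$
Every interval $[A,B]$ is convex and linear, with $X\le Y$ if and only if $X\in[A,Y]$. This is standard [Bo], and we reprove it for our pretree. A pretree is

- *complete* if every nonempty subset of an interval has a supremum in that interval;
- *median* if $[A,B]\cap[B,C]\cap[C,A]$ is never empty;
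- *preseparable* if every linear subset $L$ has a countable subset that meets $[A,B]$ for all distinct $A,B\in L$.

### The theorem

**Theorem** (Swenson [Sw], for connected $Z$). *Let $Z$ be a topological space and $\mathcal A$ a collection of closed subsets, called cuts, such that:*

1. *every cut separates $Z$;*
2. *no cut separates a cut;*
3. *the intersection of two distinct cuts does not separate $Z$.*

*Then there is a complete median pretree $\mathcal P$, consisting of closed subsets of $Z$, with the following properties.*

- **(I)** $\mathcal A\subseteq\mathcal P$.
- **(II)** $Z=\bigcup\mathcal P$.
- **(III)** *If $A,C\in\mathcal P$, then $C$ does not separate $A$.*
- **(IV)** *Let $A,B,C\in\mathcal P$ with $A,B\not\subseteq C$.*
  - *(a) If $C\in(A,B)$, then $C$ separates $A$ from $B$.*
  - *(b) If $C$ separates $A$ from $B$, then $D\in(A,B)$ for some $D\subseteq C$.*

*If every linear subset of $\mathcal P$ contains only countably many cuts, then $\mathcal P$ is preseparable.*

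The pretree we construct is exactly Swenson's (Section 7). Every homeomorphism of $Z$ that permutes the cuts induces an automorphism of it.

### Previous work

The tree structure of cut points goes back to Whyburn and Ward. It was developed by Bowditch [Bo] and by Papasoglu and Swenson [PS], who also treat cut pairs. The passage from a complete preseparable pretree to a real tree is [PS, Theorem 12]; it is not part of the theorem above. Haulmark and Manning [HM] recently obtained cube complexes and simplicial trees from cut sets, under path-connectedness and finiteness hypotheses that are absent here.

The only proof of the full theorem that I know of is the one in [Sw]. It defines betweenness in two stages and checks the axioms by cases. For completeness, it forms a nested union of chosen separations, proves that no cut separates the boundary of that union, and locates this boundary in the pretree by a case analysis. Medians require a further case analysis of suprema and adjacent elements. Property (IV)(a) requires another nested union.

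### What is new

The contribution is the proof, which makes three simplifications.

1. One definition of betweenness serves for all elements of $\mathcal P$. The pretree axioms then need no division into types of element.
2. Completeness and medians come from a single statement, the Helly property for arbitrary families of intervals (Proposition 5). Its proof uses no linear orders, limits or boundaries.
3. One short lemma on open covers (Lemma 4) gives the Helly property, the closedness of the elements of $\mathcal P$, and (IV)(a).

No result from the literature is used apart from Zorn's lemma. Connectedness of $Z$ is not needed.

The set $\mathcal P$ and the arguments with clopen sets in Lemmas 1 and 6 come from [Sw]. Non-crossing bipartitions and their orientations are standard tools, going back to Dunwoody [Du] and Sageev [Sa]; see also [Di]. The intersection that we call a core appears, for vertices of cube complexes, in [HM]. The Helly property for subtrees of a finite tree is classical.

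## 2. Sides

A *side* of a cut $H$ is a quasicomponent of $Z\setminus H$. A subset of $Z$ is *inseparable* if it meets at most one side of each cut. Singletons are inseparable, and so are cuts, by hypothesis (2). By Zorn's lemma, every inseparable set lies in a maximal one.

A *blob* is a maximal inseparable set that is not a cut. Let $\mathcal P$ consist of the cuts and the blobs, and call its elements *members*. Every inseparable set lies in a member, so (I) and (II) hold.

A member $X$ is never contained in a cut $H\neq X$. For a blob this follows from maximality. For a cut, $X\cap H=X$ would contradict (1) and (3). So for $H\ne X$, the member $X$ meets exactly one side of $H$. We call this side $H(X)$, so that
$$X\subseteq H\cup H(X).$$
A cut meets none of its own sides.

**Lemma 1.** *If $H$ and $K$ are distinct cuts, then*
$$Z\setminus(H\cap K)=H(K)\cup K(H).$$
*In particular, every member meets $H(K)$ or $K(H)$.*

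*Proof.* The inclusion $\supseteq$ is clear. Suppose that $x\notin H\cap K$ lies in neither $H(K)$ nor $K(H)$. Since $K\setminus H\subseteq H(K)$ and $H\setminus K\subseteq K(H)$, we have $x\notin H\cup K$.

Choose a clopen subset $U$ of $Z\setminus H$ that contains $x$ and misses $H(K)$. Then $U$ misses $K$. Likewise choose a clopen subset $V$ of $Z\setminus K$ that contains $x$ and misses $H$. In $Z$, the set $U\cap V$ is open, and
$$(U\cap V)\cup(H\cap K)=(U\cup H)\cap(V\cup K)$$
is closed. Thus $U\cap V$ is clopen in $Z\setminus(H\cap K)$. It contains $x$ and misses the nonempty set $H\setminus K$, contrary to (3).

The last assertion holds because no member is contained in both $H$ and $K$. ∎

## 3. The pretree

For members $A,B,C$, declare that $C\in[A,B]$ if

- **(B1)** every side that meets both $A$ and $B$ meets $C$, and
- **(B2)** every side that meets $C$ meets $A$ or $B$.

**Lemma 2.** *Let $A$ and $B$ be members.*

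- *(a) A cut $H$ lies in $[A,B]$ if and only if no side of $H$ meets both $A$ and $B$.*
- *(b) A blob $C$ lies in $[A,B]$ if and only if $K(C)$ meets $A$ or $B$ for every cut $K$.*
- *(c) If $A\ne B$, then some cut has a side that meets exactly one of $A,B$. This cut lies in $[A,B]$.*

*Proof.* Observe that if $C$ is a member, $K\ne C$ is a cut, and $K(C)$ meets $A$ or $B$, then (B1) and (B2) hold for all sides of $K$. Indeed, no other side of $K$ can meet $C$, or meet both $A$ and $B$. This proves (b).

In (a), necessity follows from (B1). Conversely, suppose that no side of $H$ meets both $A$ and $B$. With $C=H$, conditions (B1) and (B2) are vacuous for the sides of $H$. For any other cut $K$, one of $A,B$ misses $H(K)$, and so meets $K(H)$ by Lemma 1. The observation now applies.

In (c), if one of the two members is a cut, say $A$, take the side $A(B)$. If both are blobs, then $A\cup B$ is not inseparable, so $H(A)\ne H(B)$ for some cut $H$. The last assertion follows from (a). ∎

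Each side divides $\mathcal P$ into two *halves*: the members that meet it and the members that miss it. Conditions (B1) and (B2) say that
$$C\in[A,B]\iff\text{every half containing $A$ and $B$ contains $C$.}$$
By Lemma 2(c), distinct members are distinguished by some half.

Two halves *cross* if each of them, and its complement, intersects both the other and its complement. **No two halves cross.** For halves given by sides of the same cut, this holds because no member meets two such sides. Now let $S$ and $T$ be sides of distinct cuts $H$ and $K$. One half of $S$ consists entirely of members missing $H(K)$: take those missing $S$ if $S=H(K)$, and those meeting $S$ otherwise. Likewise, one half of $T$ consists entirely of members missing $K(H)$. These two halves are disjoint by Lemma 1.

**Proposition 3.** *$\mathcal P$ is a pretree, and its intervals are convex and linear.*

*Proof.* Axiom (P2) and convexity are immediate. Axiom (P1) holds because halves distinguish members.

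For (P3), suppose $A\ne B$, and take a half containing exactly one of them. Replacing it by its complement if necessary, assume that it contains $C$. It shows that $A\notin[B,C]$ or $B\notin[A,C]$.

For (P4), suppose that $C\in[A,B]$ lies in neither $[A,D]$ nor $[D,B]$. Some half contains $A,D$ but not $C$, and hence not $B$. Another contains $D,B$ but not $C$, and hence not $A$. The members $A,B,C,D$ show that these halves cross, which is impossible.

For linearity, note that the halves containing $B$ but not $A$ form a chain, since no two cross. For $X\in[A,B]$, let $f(X)$ be the set of halves in this chain that contain $X$. The sets $f(X)$ are final segments of the chain, so they are linearly ordered by inclusion. A half that does not distinguish $A$ from $B$ contains all or none of $[A,B]$. Hence $f$ is injective, and for $X,Y,C\in[A,B]$ with $f(X)\subseteq f(Y)$, we have $C\in[X,Y]$ exactly when $f(X)\subseteq f(C)\subseteq f(Y)$. ∎

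## 4. The Helly property

An *orientation* is a choice of one side $S_H$ of each cut $H$, such that any two chosen sides meet a common member. Given an orientation, put
$$W_H=Z\setminus(H\cup S_H),\qquad M=Z\setminus\bigcup_H W_H=\bigcap_H\,(H\cup S_H).$$
Thus $W_H$ is the union of the unchosen sides of $H$, and no member meets both $S_H$ and $W_H$. We call $M$ the *core* of the orientation.

**Lemma 4.** *Every orientation has the following properties.*

- *(a) The sets $W_H$ are open, and $M$ is closed and inseparable.*
- *(b) If some member meets both $W_H$ and $W_K$, then one of these two sets contains the other.*
- *(c) If $A,B$ are members and every chosen side meets $A$ or $B$, then $M$ separates each point of $A\setminus M$ from each point of $B\setminus M$.*

*Proof.* (a) The side $S_H$ is closed in the open set $Z\setminus H$, so $W_H$ is open and $M$ is closed. The core meets no side of $H$ other than $S_H$.

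(b) Assume $H\neq K$. Some member meets both $S_H$ and $S_K$. By Lemma 1 it also meets $H(K)$ or $K(H)$, so by symmetry we may assume $S_H=H(K)$. Lemma 1 then gives $W_H\subseteq K(H)$. A member meeting both $W_H$ and $W_K$ therefore meets $K(H)$ and misses $S_K$. Hence $K(H)\ne S_K$, and
$$W_H\subseteq K(H)\subseteq W_K.$$

(c) Every point lies in a member, so by (b) any two of the sets $W_H$ are nested or disjoint. Thus "lying in a common $W_H$" is an equivalence relation on $Z\setminus M$. Its classes are open, and therefore clopen in $Z\setminus M$. By hypothesis no $W_H$ meets both $A$ and $B$, so no point of $A\setminus M$ is equivalent to a point of $B\setminus M$. ∎

**Proposition 5 (Helly property).** *Every family $\mathcal I$ of pairwise intersecting intervals of $\mathcal P$ has a common element.*

*Proof.* We are done if some cut lies in every interval of $\mathcal I$. Otherwise, for each cut $H$ choose an interval $I_H\in\mathcal I$ with $H\notin I_H$. By Lemma 2(a), some side $S_H$ of $H$ meets both endpoints of $I_H$. By (B1), it meets every member of $I_H$.

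Since $I_H$ intersects $I_K$ for all $H$ and $K$, these sides form an orientation. Since $I_H$ intersects every interval of $\mathcal I$, condition (B2) gives:
$$\text{if }[A,B]\in\mathcal I,\text{ then every chosen side meets $A$ or $B$.}\tag{$*$}$$

We claim that the core $M$ meets every $S_H$. If it misses $S_H$, then $M\subseteq H$. Write $I_H=[A,B]$, and choose $a\in A\cap S_H$ and $b\in B\cap S_H$. By $(*)$ and Lemma 4(c), some clopen subset of $Z\setminus M$ contains $a$ but not $b$. Intersecting it with $Z\setminus H$ shows that $H$ separates $a$ from $b$. This is impossible, as both lie in $S_H$.

Since $M$ is inseparable, it lies in a member $C$. By the claim, $C$ meets every $S_H$. So $C$ is a blob, and $H(C)=S_H$ for all $H$. By $(*)$ and Lemma 2(b), $C$ lies in every interval of $\mathcal I$. ∎

**$\mathcal P$ is median.** The intervals $[A,B]$, $[B,C]$ and $[C,A]$ intersect pairwise, so they have a common element.

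**$\mathcal P$ is complete.** Let $\mathcal S$ be a nonempty subset of $[A,B]$. Consider the intervals $[X,Y]$, where $X\in\mathcal S$ and $Y\in[A,B]$ is an upper bound of $\mathcal S$. Any two of them, $[X,Y]$ and $[X',Y']$, contain $\max(X,X')$. An element $C$ common to all of them satisfies $X\le C\le Y$ for all such $X$ and $Y$. Thus $C=\sup\mathcal S$.

## 5. Closedness and the separation properties

Let $C$ be a member. If $C$ is a cut, then it is closed, (III) holds because members are inseparable, and (IV) is Lemma 2(a), with $D=C$.

For the rest of this section let $C$ be a blob. The sides $S_H=H(C)$ form an orientation. Its core is inseparable and contains $C$, so by maximality
$$C=\bigcap_H\,\bigl(H\cup H(C)\bigr)=Z\setminus\bigcup_H W_H.\tag{$**$}$$
In particular, $C$ is closed.

**Lemma 6.** *The blob $C$ does not separate any side that it misses.*

*Proof.* Let $S\ne H(C)$ be a side of a cut $H$. Choose a clopen subset $O$ of $Z\setminus H$ that contains $S$ and misses $H(C)$. Then $O\subseteq Z\setminus C$. If $U$ is clopen in $Z\setminus C$, then $U\cap O$ is clopen in $O$, and hence in $Z\setminus H$. So $U$ contains $S$ or misses it. ∎

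**Proof of (III).** Let $a,a'\in A\setminus C$. By $(**)$ and Lemma 4(b), both points lie in a single $W_H$. Since $A$ is inseparable, they lie in the same side of $H$, and this side misses $C$. Apply Lemma 6. ∎

**Proof of (IV)(a).** By (B2), every $H(C)$ meets $A$ or $B$. Apply Lemma 4(c), where $M=C$ by $(**)$. ∎

**Proof of (IV)(b).** Suppose that $C$ separates $A$ from $B$. Then (B1) holds. Indeed, if a side $S$ met $A$ and $B$ but missed $C$, then (III) and Lemma 6 would put $A\setminus C$, $S$ and $B\setminus C$ in a single quasicomponent of $Z\setminus C$.

If (B2) also holds, take $D=C$. Otherwise, some side $H(C)$ misses both $A$ and $B$. By (B1), no side of $H$ meets both $A$ and $B$, so $H\in[A,B]$ by Lemma 2(a).

We show that $H\subseteq C$. Let $K\ne H$ be a cut, and suppose that $K(H)$ misses $C$. By Lemma 1, $H(K)$ meets $C$, so it equals $H(C)$ and misses $A$ and $B$. By Lemma 1 again, $K(H)$ meets both $A$ and $B$, contrary to (B1). Hence $K(H)=K(C)$ for every cut $K\ne H$, and $(**)$ gives $H\subseteq C$. Take $D=H$.

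In both cases $D\in[A,B]$ and $D\subseteq C$. Since $A,B\not\subseteq C$, we have $D\in(A,B)$. ∎

## 6. Preseparability

Assume that every linear subset contains only countably many cuts. Let $L$ be a linear subset with at least two elements, and let $N$ be the union of the intervals $[A,B]$ with $A<B$ in $L$. Order each such interval from $A$ to $B$. Any two of them are subintervals of a third, whose order extends theirs. So $N$ is convex and linear, and it contains only countably many cuts.

Form a countable set $Q\subseteq L$ by taking:

- for each pair of cuts $H,K\in N$, one element of $L\cap[H,K]$, if there is one;
- for each cut $H\in N$, the greatest element of $\{X\in L:X\le H\}$, if there is one.

Let $A<B$ in $L$. By Lemma 2(c), every interval with distinct endpoints contains a cut.

If $A<C<B$ for some $C\in L$, choose cuts $H\in[A,C]$ and $K\in[C,B]$. Then $C\in[H,K]\subseteq[A,B]$, so $Q$ meets $[A,B]$.

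Otherwise, choose a cut $H\in[A,B]$. The greatest element of $\{X\in L:X\le H\}$ is $A$ or $B$, so again $Q$ meets $[A,B]$.

This completes the proof of the theorem. ∎

We used the countability hypothesis only for convex linear sets, and obtained the conclusion for all linear sets. So the result holds whether or not convexity is included in the meaning of "linearly ordered subset".

## 7. Agreement with Swenson's pretree

The underlying set $\mathcal P$ is the same as in [Sw]. There, a cut lies in $(A,B)$ when it separates $A$ from $B$. This agrees with Lemma 2(a).

For distinct $A,B,C$ with $C$ a blob, [Sw] puts $C$ in $(A,B)$ when no cut lies in both $[A,C)$ and $(C,B]$. A cut $H$ lies in $[A,C)$ when it equals $A$ or separates $A$ from $C$, that is, exactly when $H(C)$ misses $A$. So Swenson's condition says that every $H(C)$ meets $A$ or $B$. This agrees with Lemma 2(b), and the two pretrees coincide.
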